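\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{The Optimal Entanglement-Trainability Trade-off of Parameterized Quantum Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entanglement is often held responsible for barren plateaus in parameterized quantum circuits (PQCs). A machine-learning study of eight-qubit circuits found that entangling capability and trainability are negatively correlated, but with exceptions. In this work, we determine the optimal trade-off between the two. We say that an $N$-qubit PQC has deficit at most $\Delta$ if its mean purity across every bipartition is at most $2^\Delta$ times that of a Haar-random state. For circuits of rotations and C-Not gates with uniformly random angles, the largest gradient variance that can be guaranteed for all Pauli costs of weight $k$ is $\min(\Delta,1)\,[\Theta(1)(\Delta+k)/N]^k$. The upper bound holds for every circuit. A randomized construction, which needs no search, attains it. In particular, a polynomial-size PQC can reach the Haar value of the R\'enyi-2 entanglement to within $o(1)$ bits on all cuts, while no local cost has a barren plateau and every parameter is trainable.
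\end{abstract}

\maketitle

\section{Introduction}

Variational quantum algorithms minimize a cost by tuning the angles of a parameterized quantum circuit (PQC) \cite{vqa}. The circuit should generate entanglement, and its gradients should be large enough to measure. These demands can conflict. Sufficiently random circuits have a barren plateau (BP), on which gradients vanish exponentially with the number of qubits $N$ \cite{mcclean}. The effect has been attributed to entanglement \cite{marrero,patti}, and entropy near the Haar (Page) value is used as a warning sign for it \cite{sack}.

Zhang \emph{et al.} \cite{zhang} studied this conflict by training neural networks on eight-qubit PQCs. They found a negative correlation between Meyer-Wallach (MW) entanglement and gradient variance. They also found that it is only statistical, and they searched for circuits in which both quantities are large. Later numerical work has extended the search \cite{roseler} and has observed random-state statistics together with successful optimization \cite{mandal}. On the analytical side, entanglement beyond the logarithmic scale and trainability require incompatible depths in one-dimensional brickwork circuits \cite{garces}. Volume-law entanglement without a BP has been reported for restricted ranges of the angles \cite{park,hamid}. For unrestricted random gates, Napp's lower bound for local costs is inverse polynomial at logarithmic depth \cite{napp}. At that depth, all-to-all Clifford circuits reach the Gilbert-Varshamov distance \cite{anand}, which concerns subsystems of up to about $0.19N$ qubits. To our knowledge, no earlier result gives trainability together with Haar-level entanglement on all cuts, or finds the largest gradient compatible with a given amount of entanglement.

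In this work, we do both, using the gate set and the uniform angles of Ref.~\cite{zhang}. Entanglement is measured by the deficit $\Delta$, the number of bits by which the worst cut falls short of a Haar-random state. We prove three results:
(i) for every PQC, the gradient variance averaged over Pauli costs of weight $k$ is at most $\min(\Delta,1)[3(\Delta+k)/N]^k$;
(ii) one circuit attains this bound for all these costs at once, with $3$ replaced by another absolute constant;
(iii) for the cost $Z_1Z_2$ used in Ref.~\cite{zhang}, there is a circuit of deficit at most $\Delta$ in which every parameter has gradient variance $\Omega(\Delta/N^3)$.

Result (i) applies the standard proof of the level-$k$ inequality \cite{odonnell} to quantum hypercontractivity \cite{mo}. The main contribution is the construction behind (ii) and (iii). It builds on the high entanglement of random commuting circuits \cite{nakata,bostanci}, on the rank formula for their variances \cite{shen}, and on Pauli-path expansions \cite{heyraud,letcher}. Protecting a gradient by a path that meets few rotations is also a known idea \cite{gauss,hirviniemi}. The new step is to protect such paths for all local costs while losing no more entanglement, on any cut, than (i) requires up to constants.

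\section{Preliminary}

\subsection{Parameterized Quantum Circuits}

A PQC $U$ is a sequence of gates $R_x$, $R_y$, $R_z$ and C-Not acting on $|0\rangle^{\otimes N}$. Each rotation has its own angle $\theta_\mu$. The angles are independent and uniform on $[0,2\pi)$, and $\E$ denotes their average.

A rotation about a Pauli string $G$ is the gate $e^{-i\theta G/2}$. We use only single-qubit strings, the strings $Y_iZ_j$ and $Y_iX_j$, and the strings $X^g=\prod_iX_i^{g_i}$ with $0\ne g\in\F^N$, where $\F=\{0,1\}$ is the binary field. Each such gate is one single-qubit rotation conjugated by fewer than $N$ C-Not gates.

For a Pauli string $P$ of weight $|P|$, let $w(P)=\E\langle P\rangle^2$. Let $v_k$ be the mean of $w(P)$ over all strings of weight $k$.

\subsection{Entangling capabilities}

For a set $A$ of $a$ qubits, the mean purity is
\begin{equation}
\Pi(A)=\E\Tr\rho_A^2=2^{-a}\sum_{\operatorname{supp}P\subseteq A}w(P).
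\label{purity}
\end{equation}
The MW entangling capability \cite{mw} is
\begin{equation}
\bar{\mathcal E}_{\rm MW}=2-\frac2N\sum_i\Pi(\{i\})=1-3v_1 .
\end{equation}
It involves only single qubits, and a GHZ state already maximizes it. Scott's generalization \cite{scott} averages the purity over larger subsets. We impose the stronger demand that every subset be highly entangled.

A Haar-random state has $\Pi_{\rm H}(A)=(2^a+2^{N-a})/(2^N+1)$ \cite{lubkin}. We define the \emph{deficit} by
\begin{equation}
\Delta(U)=\max_A\,\log_2\frac{\Pi(A)}{\Pi_{\rm H}(A)} .
\end{equation}
It lies in $[0,N/2]$. By Jensen's inequality, the mean von Neumann entropy of every $A$ is at least $\min(a,N-a)-1-\Delta(U)$ bits.

\subsection{Trainability}

For the cost $C=\langle H\rangle$, each derivative has mean zero and variance $\V_\mu(H)=\E(\partial_\mu C)^2$. As a function of one angle, $C=\alpha+\beta\cos\theta_\mu+\gamma\sin\theta_\mu$. Hence
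\begin{equation}
\V_\mu(P)\le w(P).
\label{Vw}
\end{equation}
A circuit could serve one given cost by setting aside the qubits on which that cost acts. We therefore require trainability for all costs of a given weight, and define
\begin{equation}
\mathcal T_k(N,\Delta)=\sup_{U:\,\Delta(U)\le\Delta}\ \min_{|P|=k}\ \max_\mu\ \V_\mu(P).
\end{equation}

Variances can be computed from \emph{Pauli paths}. A path carries a string $Q$ backward through the circuit, with signs ignored. A fixed C-Not conjugates $Q$. A rotation about $G$ leaves $Q$ unchanged if the two commute. Otherwise the path \emph{branches}: it either keeps $Q$ or \emph{switches} to $GQ$. A path with $b$ branchings has probability $2^{-b}$. It \emph{survives} if it ends in $\{I,Z\}^{\otimes N}$. Paths can also be read forward, with the same branchings. The following lemma is known in various forms \cite{heyraud,letcher}, and Appendix~\ref{appA} gives a proof.

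\textbf{Lemma 1.} \emph{The quantity $w(P)$ is the total probability of the surviving paths from $P$, and $\V_\mu(P)$ is that of those which branch at $\mu$. If the circuit is a product of Pauli rotations whose generators include every $X_i$ and $Z_i$, then $\V_\mu(\sum_Pc_PP)=\sum_Pc_P^2\V_\mu(P)$.}

\section{Method}

From now on $N=8\ell\ge448$. We divide the qubits into $\ell$ blocks of eight and call one qubit in each block its \emph{probe}. The probes form the set $J$, with $1\in J$, and the other qubits form the \emph{bulk} $B$. We write $\F^J$ and $\F^B$ for the vectors supported on these sets, and $s=s_J+s_B$. Our circuits consist of a core followed by an output stage.

\subsection{Core}

The core depends on integers $m\ge40$ and $h\ge0$. It consists of commuting rotations about $X^g$, with two kinds of generators $g$.

\emph{Private generators.} Each probe $j$ has $m$ generators $g=e_j+q$, where the vectors $q\in\F^B$ are independent and uniform.

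\emph{Shared generators.} We draw independent uniform vectors $u_1,\dots,u_h\in\F^N$, and use every $g$ in their span with $g_J\neq0$.

These choices are made once and then belong to the fixed architecture. The private generators entangle the system while touching each probe only $m$ times. The shared ones damp most probe signals by a common factor $2^{-h}$, which is needed when $\Delta<k$.

Label $Z^sX^p$ by $(s,p)$, and let $W_s$ be the span of the generators with $g\cdot s=1$. A path from $(s,p)$ branches at exactly these generators and adds a uniform element of $W_s$ to $p$. For the core alone, Lemma 1 therefore gives the rank formula (compare Ref.~\cite{shen})
\begin{equation}
w_0(s,p)=\frac{\mathbf 1[p\in W_s]}{|W_s|}.
\label{core}
\end{equation}

Let $s\in\F^J$. Put $\chi_s=1$ if $u_i\cdot s=1$ for some $i$, and $\chi_s=0$ otherwise. If $\chi_s=1$, the shared generators with $g\cdot s=1$ form the complement of a hyperplane in the span of the $u_i$, so they span that whole space. Thus $W_s$ is spanned by a list of
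\begin{equation}
n_s=m|s|+h\chi_s
\label{ns}
\end{equation}
vectors: the private generators of the probes in $s$ and, if $\chi_s=1$, the $u_i$.

\subsection{Output stages}

The \emph{block stage} connects every local string to the probes. In a block with probe $j$ and bulk qubits $r$, it applies three layers in order:
\begin{enumerate}
\item rotations about $X_j$ and about each $X_jX_r$;
\item rotations about each $Y_jZ_r$;
\item $R_z$ and then $R_x$ on each of the eight qubits.
\end{enumerate}

The \emph{tree stage} instead connects every probe to the cost $Z_1Z_2$. Arrange the probes in a knockout tournament of $\lceil\log_2\ell\rceil$ rounds that is won by qubit 1. For each match, round by round, with loser $j$ and winner $j'$, rotate about $X_jY_{j'}$ and then about $Y_jX_{j'}$. Finish with a C-Not with control 2 and target 1.

Apart from a final layer of single-qubit gates, each stage has at most $15\ell<2N$ rotations.

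\subsection{Performance}

The next two lemmas are proved in Appendices~\ref{appB} and~\ref{appC}.

\textbf{Lemma 2.} \emph{For either output stage, with probability at least $2/3$ over the generators of the core,}
\begin{equation}
2^{\Delta(U)}\le\Big[1+2^{29-h}\big(e^{\ell2^{-m}}-1\big)\Big]\big(1+2^{27-\ell}\big).
\label{lem2}
\end{equation}

\textbf{Lemma 3.} \emph{The following hold for every choice of the core.}

\emph{(a) With the block stage, each $P\ne I$ has a parameter $\mu$ with $\V_\mu(P)\ge2^{-h-(m+11)|P|}$. Each parameter $\mu$ has a qubit $i$ with $\V_\mu(Z_i)\ge2^{-h-m-11}$.}

\emph{(b) With the tree stage, every parameter satisfies $\V_\mu(Z_1Z_2)\ge2^{4-h-m}N^{-2}$.}

\section{Results}

\subsection{Theoretical analysis}

Throughout this section,
\begin{equation}
1\le k\le N/4,\qquad 2^{-N/16}\le\Delta\le N/2,
\end{equation}
and $\delta=\min(\Delta,1)$. Each observation below is a theorem and is followed by its proof.

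\textbf{Observation 1.} \emph{Entanglement limits the trainability of every PQC. If $\Delta(U)\le\Delta$, then}
\begin{equation}
v_k\le\delta\left[\frac{3(\Delta+k)}{N}\right]^k .
\label{upper}
\end{equation}
\emph{The mean of $\max_\mu\V_\mu(P)$ over strings of weight $k$ obeys the same bound.}

\emph{Proof.} The second claim follows from the first and Eq.~\eqref{Vw}. For the first, we use that the sum of $w(P)$ over weight-$k$ strings inside $A$, averaged over all $A$ of size $a$, is $\binom ak3^kv_k\ge(3a/k)^kv_k$.

Suppose $\Delta\le1$ and take $a=N/4$. Removing the identity term from Eq.~\eqref{purity} gives
\[
\Big(\frac{3N}{4k}\Big)^kv_k\le2^\Delta(1+2^{-N/2})-1\le\Delta+2^{1-N/2}\le2\Delta .
\]
Hence $v_k\le\Delta(8k/3N)^k$, which implies Eq.~\eqref{upper}.

Suppose $\Delta\ge1$ and take $a=N/2$, so that $2^a\Pi(A)\le2^{\Delta+1}$. Quantum hypercontractivity \cite{mo} implies that, for a Hermitian operator $f=\sum_Pf_PP$ on $a$ qubits and $0\le x\le1$,
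\[
\sum_Px^{|P|}f_P^2\le\big(2^{-a}\Tr|f|^{1+x}\big)^{2/(1+x)} .
\]
Take $f=2^a\rho_A$, so that $f_P=\langle P\rangle$. By concavity,
\[
2^{-a}\Tr f^{1+x}=\Tr\rho_Af^x\le(2^a\Tr\rho_A^2)^x .
\]
Since $2x/(1+x)\le1$, Jensen's inequality for the angle average gives
\[
\sum_{\operatorname{supp}P\subseteq A}x^{|P|}w(P)\le[2^a\Pi(A)]^{2x/(1+x)}\le2^{2x(\Delta+1)}.
\]
Choose $x=k/[2(\Delta+k)\ln2]<1$. The right side is then at most $e^k$. Keeping the strings of weight $k$ and averaging over $A$ yields
\[
v_k\le\Big(\frac ex\cdot\frac{2k}{3N}\Big)^k=\left[\frac{4e\ln2}{3}\,\frac{\Delta+k}{N}\right]^k,
\]
and $4e\ln2/3<3$. \hfill$\square$

This proof remains valid if arbitrary fixed gates are allowed. Its case $k=1$ also shows that a small deficit forces a large MW capability:
\begin{equation}
\bar{\mathcal E}_{\rm MW}\ge1-18\Delta/N .
\label{MW}
\end{equation}

\textbf{Observation 2.} \emph{The limit is attained. Let $\tau=\delta[2^{-54}(\Delta+k)/N]^k$. There is a PQC with $\Delta(U)\le\Delta$ in which every $P$ with $1\le|P|\le k$ has $\max_\mu\V_\mu(P)\ge\tau$. Consequently,}
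\begin{equation}
\delta\left[\frac{\Delta+k}{2^{54}N}\right]^k\le\mathcal T_k(N,\Delta)\le\delta\left[\frac{3(\Delta+k)}{N}\right]^k .
\label{law}
\end{equation}
\emph{In the same circuit, every $k$-local $H=\sum_{P\ne I}c_PP$ has $\E\|\nabla C\|^2\ge\tau\sum_Pc_P^2$, and every parameter has $\V_\mu(\sum_iZ_i)\ge\tau$.}

\emph{Proof.} Use the block stage, and set
\begin{equation}
m=40+\Big\lceil\log_2\frac{N}{\Delta+k}\Big\rceil,\quad h=k+\Big\lceil\log_2\frac1\delta\Big\rceil .
\label{mh}
\end{equation}
Then $y=\ell2^{-m}\le2^{-43}(\Delta+k)$ and $2^{-h}\le2^{-k}\Delta$. Convexity gives $2^{38}(e^y-1)\le e^{2^{38}y}$, so
\[
2^{29-h}(e^y-1)\le2^{-9-k}\Delta\,e^{(\Delta+k)/32}\le2^{-9}\Delta\,e^{\Delta/32}.
\]
The first factor in Eq.~\eqref{lem2} is therefore at most $(1+2^{-9}\Delta)e^{\Delta/32}\le e^{\Delta/16}$. Since $N\ge448$, we have $2^{27-\ell}\le\Delta/2$, so the second factor is at most $e^{\Delta/2}$. The product is at most $e^{9\Delta/16}\le2^\Delta$. Thus $\Delta(U)\le\Delta$ with probability at least $2/3$.

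Equation~\eqref{mh} also gives
\begin{equation}
2^{-m}\ge2^{-41}(\Delta+k)/N,\qquad2^{-h}\ge4^{-k}\delta .
\label{mhlow}
\end{equation}
Hence $2^{-h-(m+11)k}\ge\tau$. The gradient bounds follow from Lemma 3(a) and the additivity in Lemma 1. The upper bound in Eq.~\eqref{law} is Observation 1. \hfill$\square$

For fixed $k$, Eq.~\eqref{law} becomes
\begin{equation}
\mathcal T_k(N,\Delta)=\Theta\!\left(\frac{\Delta+\Delta^k}{N^k}\right).
\end{equation}
The optimal variance grows linearly in the deficit below one bit, and as its $k$th power above. Haar-level entanglement on all cuts thus costs only a polynomial factor in trainability.

Equation~\eqref{law} also shows exactly when entanglement rules out inverse-polynomial gradients. For $\Delta+k\le N/6$, they are attainable for all costs of weight $k$ if and only if
\begin{equation}
\log\frac1\delta+k\log\frac{N}{\Delta+k}=O(\log N).
\end{equation}
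At constant deficit, this means that $k$ is bounded.

\textbf{Observation 3.} \emph{For the cost $Z_1Z_2$, high entanglement is compatible with the trainability of all parameters. There is a PQC with $\Delta(U)\le\Delta$, $\bar{\mathcal E}_{\rm MW}\ge1-18\Delta/N$, and}
\begin{equation}
\V_\mu(Z_1Z_2)\ge2^{-39}\Delta/N^3\quad\text{\emph{for every }}\mu .
\end{equation}

\emph{Proof.} Use the tree stage and Eq.~\eqref{mh} with $k=1$. The deficit is bounded as in Observation 2, and Eq.~\eqref{MW} applies. Lemma 3(b) and Eq.~\eqref{mhlow} give $\V_\mu\ge2^{-39}\delta(\Delta+1)N^{-3}$. Finally, $\delta(\Delta+1)\ge\Delta$. \hfill$\square$

We do not claim that the exponent $3$ is optimal.

\subsection{Generating PQCs}

The proofs give a procedure that needs neither a trained model nor any sampling of the angles.

\textbf{Algorithm 1.} Given $N$, $k$ and $\Delta$:
\begin{enumerate}
\item Compute $m$ and $h$ from Eq.~\eqref{mh}.
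\item Draw the private and shared generators of the core.
\item Append the block stage, or the tree stage if $k=1$ and the target is Observation 3.
\item Write each rotation as a single-qubit rotation conjugated by C-Not gates.
\end{enumerate}
The gradient bounds hold for every run, and the entanglement bound holds with probability at least $2/3$. The circuit has $O(mN+2^k/\delta)$ parameters and $O(N)$ C-Not gates per parameter. Its size is polynomial whenever $k=O(\log N)$ and $\Delta\ge1/\mathrm{poly}(N)$.

For example, take $k=2$ and $\Delta=1/N$. The circuit has $O(N\log N)$ parameters and $O(N^2\log N)$ gates. The mean purity of every subsystem is at most $1+O(1/N)$ times the Haar value. Every two-local Pauli cost has a gradient variance $\Omega(N^{-3})$, and no circuit with this deficit can guarantee a better order. Since any C-Not can be written with $O(N)$ nearest-neighbor C-Not gates, all three observations also hold on a line of qubits.

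\section{Conclusion}

We have determined the entanglement-trainability trade-off of PQCs up to a constant factor per qubit in the support of the cost. The negative correlation seen in Ref.~\cite{zhang} has a counterpart that holds for every circuit once costs are averaged. The best circuits meet this bound, and they combine Haar-level entanglement on all cuts with inverse-polynomial gradients.

The result is a scaling law. We have not optimized the constants of the construction, and they are far too poor for present devices. The purity of each cut is averaged over the angles, as in the usual definition of entangling capability. Large gradients also imply neither convergence of an optimizer nor hardness of classical simulation \cite{simul}. The sharp constant in Eq.~\eqref{law} and the least depth needed to attain it remain open.

\appendix

\section{Pauli paths}\label{appA}

If $G$ and $Q$ anticommute, then
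\[
e^{i\theta G/2}Qe^{-i\theta G/2}=\cos\theta\,Q+i\sin\theta\,GQ .
\]
So $\langle P\rangle$ is a sum over surviving paths. Each path contributes, up to sign, a monomial with one cosine or sine per branching. Different paths from $P$ give different monomials, as one sees at the first gate where they part. Different monomials are orthogonal, and one of degree $b$ has mean square $2^{-b}$. The derivative $\partial_\mu$ removes the monomials without $\theta_\mu$ and permutes the others up to sign. This proves the first two claims of Lemma 1.

Suppose that paths from $P$ and $P'$ give the same monomial. They then branch at the same gates and make the same choices. The product of their strings therefore stays proportional to $PP'$ and commutes with every generator. If the generators include all $X_i$ and $Z_i$, this forces $P=P'$. Cross terms vanish, which proves additivity. \hfill$\square$

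\section{Entanglement on every cut}\label{appB}

We prove Lemma 2 in four steps. Pauli strings form the space $\F^{2N}$ with the symplectic form $[(s,p),(t,r)]=s\cdot r+p\cdot t$.

\subsection{Reduction to the core}

Single-qubit gates at the end do not affect purities, so we omit them. Give each remaining rotation of the output stage a uniform bit $\omega_\mu$ that tells a path whether to switch. The rotation then acts as the symplectic map $Q\mapsto Q+\omega_\mu[Q,G_\mu]G_\mu$. A fixed C-Not is symplectic too.

For given $\omega$, the strings supported in $A$ are therefore carried to a nondegenerate subspace $\Lambda$ of dimension $2a$. Those supported in the complement of $A$ are carried to $\Lambda^\perp$. By Lemma 1 and Eq.~\eqref{purity}, $\Pi(A)$ is the average over $\omega$ of $2^{-a}\Phi(\Lambda)$, where
\[
\Phi(\Lambda)=\sum_{(s,p)\in\Lambda}w_0(s,p).
\]
As $A$ and $\omega$ vary, at most $2^{3N}=2^{24\ell}$ subspaces occur. This family is closed under $\perp$ and does not depend on the core.

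The space $\Lambda_X=\{p:(0,p)\in\Lambda\}$ corresponds to an isotropic subspace of $\Lambda$, so $\dim\Lambda_X\le a$. For each $\Lambda$, fix a subspace $K_\Lambda\subseteq\Lambda_X$ of dimension $\min(\dim\Lambda_X,N/2)$. Its index in $\Lambda_X$ is at most $2^{(a-N/2)_+}$, where $z_+=\max(z,0)$.

\subsection{Three properties of the generators}

Write $s\sim t$ if no generator has $g\cdot s=g\cdot t=1$. This relation is symmetric and says that $t$ lies in $W_s^\perp$, the complement for the dot product. We need the following properties.

(P1) If $s\sim t$, then $s_B=0$, or $t_B=0$, or $s_B=t_B$.

(P2) For every $\Lambda$ in the family and every nonzero $s\in\F^J$, the image of $W_s$ modulo $K_\Lambda$ has dimension at least $\min(n_s,2\ell)-25$.

(P3) $\sum_{0\ne s\in\F^J}2^{-n_s}\le2^{3-h}(e^{\ell2^{-m}}-1)$.

Property (P1) is a variant of the defining property of an intersecting code \cite{cohen}. If $s_B$ and $t_B$ are nonzero and distinct, each private generator has $g\cdot s=g\cdot t=1$ with probability $1/4$, independently of the others. There are $m\ell\ge5N$ of them. Thus (P1) fails with probability at most $4^N(3/4)^{5N}=(243/256)^N$.

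For (P2), condition on the probe parts of the $u_i$. This fixes each list in Eq.~\eqref{ns} up to its bulk parts, which are independent and uniform. The quotient $\F^N/(K_\Lambda+\F^J)$ has dimension at least $N/2-\ell=3\ell$, and $\F^B$ maps onto it. The first $n=\min(n_s,2\ell)$ vectors of the list thus have independent uniform images in it.

If these images have rank at most $n-26$, they satisfy $26$ independent linear relations. There are at most $2^{26n}\le2^{52\ell}$ choices of such relations, and each choice holds with probability at most $2^{-78\ell}$. A union bound over $\Lambda$ and $s$ shows that (P2) fails with probability at most $2^{24\ell}\,2^{\ell}\,2^{-26\ell}=2^{-\ell}$.

For (P3), each nonzero $s$ has $\chi_s=0$ with probability $2^{-h}$. The expected sum is therefore at most $2^{1-h}[(1+2^{-m})^\ell-1]$. By Markov's inequality, (P3) fails with probability at most $1/4$.

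For $N\ge448$, the three failure probabilities total less than $1/3$. We assume (P1)--(P3) from now on.

\subsection{Splitting the purity}

Fourier expansion of Eq.~\eqref{core} gives $w_0(s,p)=2^{-N}\sum_{t\sim s}(-1)^{t\cdot p}$. Hence
\begin{equation}
\Phi(\Lambda)=2^{-N}\sum_{s\sim t}\ \sum_{p:\,(s,p)\in\Lambda}(-1)^{t\cdot p}.
\end{equation}
Let $\Phi_1$, $\Phi_2$ and $\Phi_3$ be the parts of this sum with $s_B=0$, with $t_B=0$, and with $s_B=t_B$. Any two of these conditions together mean $s_B=t_B=0$. Call that part $\Phi_0$. By (P1) and inclusion-exclusion,
\[
\Phi=\Phi_1+\Phi_2+\Phi_3-2\Phi_0 .
\]

Summing over $t$ in the first part gives $\Phi_1=F(\Lambda)$, where
\begin{equation}
F(\Lambda)=\sum_{s\in\F^J}\ \Pr_{p\in W_s}\big[(s,p)\in\Lambda\big]
\end{equation}
and $p$ is uniform on $W_s$.

In the second part, write $\mathbf 1[s\sim t]$ as the average of $(-1)^{r\cdot s}$ over $r\in W_t$. The sum of $(-1)^{r\cdot s+t\cdot p}$ over $(s,p)\in\Lambda$ is $2^{2a}$ if $(t,r)\in\Lambda^\perp$ and zero otherwise. Therefore $\Phi_2=2^{2a-N}F(\Lambda^\perp)$.

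In the third part, put $t=s+d$ with $d\in\F^J$. The relation $s\sim s+d$ holds exactly when $s$ is orthogonal to the span $D_d$ of the generators with $g\cdot d=0$. Its indicator is the average of $(-1)^{r\cdot s}$ over $r\in D_d$. So the contribution of each $d$ is $2^{-N}$ times an average of sums
\[
\sum_{(s,p)\in\Lambda}(-1)^{\varphi(s,p)},\qquad\varphi(s,p)=s\cdot p+d\cdot p+r\cdot s .
\]
We have $\varphi(z+z')+\varphi(z)=\varphi(z')+[z,z']$. Since $\Lambda$ is nondegenerate, the square of such a sum is
\[
\sum_{z'\in\Lambda}(-1)^{\varphi(z')}\sum_{z\in\Lambda}(-1)^{[z,z']}=2^{2a}.
\]
Hence $|\Phi_3|\le2^{\ell+a-N}$.

Finally, $\Phi_0$ involves at most $2^{2\ell}$ pairs $(s,t)$. For each $s$, the set $\{p:(s,p)\in\Lambda\}$ is empty or a coset of $\Lambda_X$, so it has at most $2^a$ elements. Thus $|\Phi_0|\le2^{2\ell+a-N}$. Altogether,
\begin{equation}
2^{-a}\Phi(\Lambda)\le2^{-a}F(\Lambda)+2^{a-N}F(\Lambda^\perp)+3\cdot2^{2\ell-N}.
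\label{split}
\end{equation}

\subsection{The probe contribution}

The term $s=0$ in $F(\Lambda)$ equals $1$. For $s\ne0$, the set $\{p:(s,p)\in\Lambda\}$ is a union of at most $2^{(a-N/2)_+}$ cosets of $K_\Lambda$. By (P2), a uniform element of $W_s$ lies in any one coset with probability at most $2^{25}(2^{-n_s}+2^{-2\ell})$. Summing over $s$ and using (P3) gives
\begin{align}
F(\Lambda)&\le1+2^{(a-N/2)_+}\,\eta,\\
\eta&=2^{28-h}\big(e^{\ell2^{-m}}-1\big)+2^{25-\ell}.
\end{align}

Complementary sets have equal purity, so we may take $a\le N/2$. Then $F(\Lambda)\le1+\eta$ and $F(\Lambda^\perp)\le1+2^{N/2-a}\eta$. Also $2^{2\ell-N}=2^{-2\ell}2^{-N/2}$ and $2^{-N/2}\le2^{-a}$. Inserting these in Eq.~\eqref{split} and averaging over $\omega$, we obtain
\[
\Pi(A)\le\big(2^{-a}+2^{a-N}\big)\big(1+2\eta+3\cdot2^{-2\ell}\big).
\]
The first factor equals $(1+2^{-N})\Pi_{\rm H}(A)$. Since
\[
(1+2^{-N})\big(1+2^{26-\ell}+3\cdot2^{-2\ell}\big)\le1+2^{27-\ell},
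\]
Eq.~\eqref{lem2} follows. \hfill$\square$

\section{Gradient bounds}\label{appC}

We prove Lemma 3 by exhibiting surviving paths, read forward in time. Let $0\ne s\in\F^J$. By Eqs.~\eqref{core} and \eqref{ns}, the paths that enter and leave the core as $Z^s$ have total probability
\begin{equation}
1/|W_s|\ge2^{-m|s|-h}.
\label{return}
\end{equation}
All of them branch at every generator with $g\cdot s=1$. It remains to continue these paths through the output stage.

\emph{Block stage.} Given $P\neq I$, let $s$ consist of the probes of the blocks that $P$ meets. In the other blocks, the path is the identity and never branches. Consider a block with probe $j$ in which $P$ has weight $b\ge1$. Let $S$ be the set of its bulk qubits on which $P$ acts. The path enters the block as $Z_j$.

In layer 1 it branches at all eight rotations. Switch at $X_jX_r$ for $r\in S$. Also switch at $X_j$ if this is needed to make the number of switches odd. The result is $Y_jX^S$.

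The generators of layer 2 commute with each other, so the path branches there exactly for $r\in S$. If $P$ acts on $j$, do not switch. Otherwise $S$ is nonempty, and we switch at one $r\in S$. This removes $Y_j$ and turns $X_r$ into $Y_r$. In this block, the string now has the same support as $P$, and all its letters on that support are $X$ or $Y$.

In layer 3, on each qubit $i$ of the support, use $R_z$ to obtain $X$ if $P_i=X$, and $Y$ otherwise. Then switch at $R_x$ exactly if $P_i=Z$. The path ends as $P$ on this block, after at most $8+3b\le11b$ branchings.

Since $|s|\le|P|$, Eq.~\eqref{return} shows that these paths have total probability at least $2^{-h-(m+11)|P|}$. They all branch at the private generators of the probes in $s$. This proves the first claim of (a).

For $P=Z_j$ with $j$ a probe, the paths branch at every core generator with $g_j=1$, at all of layer 1 in that block, and at both final rotations on $j$. For $P=Z_r$ with $r$ in the bulk, they branch at $Y_jZ_r$ and at both final rotations on $r$. Every core generator has $g_J\ne0$, so these cases cover all parameters. This proves the second claim of (a).

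\emph{Tree stage.} In a match with loser $j$ and winner $j'$, both $Z_j$ and $Z_{j'}$ anticommute with both generators. Switching twice takes $Z_j$ to $Y_jY_{j'}$ and then to $Z_{j'}$. Not switching keeps $Z_{j'}$. Thus each probe $j$ has a path from $Z_j$ to $Z_1$ that follows the winners and has at most $2\lceil\log_2\ell\rceil$ branchings. Its probability is at least $(2\ell)^{-2}=16N^{-2}$. The final C-Not maps $Z_1$ to $Z_1Z_2$.

For a core parameter, start from a probe with $g_j=1$. For a parameter of a match, start from either of its two players. In both cases the paths branch at that parameter. By Eq.~\eqref{return}, their total probability is at least $2^{4-h-m}N^{-2}$. This proves (b). \hfill$\square$

\begin{thebibliography}{99}
\bibitem{vqa} M. Cerezo \emph{et al.}, Nat. Rev. Phys. \textbf{3}, 625 (2021).
\bibitem{mcclean} J. R. McClean, S. Boixo, V. N. Smelyanskiy, R. Babbush, and H. Neven, Nat. Commun. \textbf{9}, 4812 (2018).
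\bibitem{marrero} C. Ortiz Marrero, M. Kieferov\'a, and N. Wiebe, PRX Quantum \textbf{2}, 040316 (2021).
\bibitem{patti} T. L. Patti, K. Najafi, X. Gao, and S. F. Yelin, Phys. Rev. Research \textbf{3}, 033090 (2021).
\bibitem{sack} S. H. Sack, R. A. Medina, A. A. Michailidis, R. Kueng, and M. Serbyn, PRX Quantum \textbf{3}, 020365 (2022).
\bibitem{zhang} S. Zhang, Y. Zhou, Z. Qin, R. Li, C. Du, Z. Xiao, and Y. Zhang, arXiv:2406.01997.
\bibitem{roseler} P. R\"oseler, D. Willsch, and K. Michielsen, arXiv:2603.14451.
\bibitem{mandal} S. Mandal, M. Daughtry, and E. R. Mucciolo, arXiv:2606.18580.
\bibitem{garces} M. Gragera Garc\'es, S. Dr\u{a}goi, and L. Pira, arXiv:2607.17872.
\bibitem{park} C.-Y. Park, M. Kang, and J. Huh, arXiv:2403.04844.
\bibitem{hamid} E. I. B. Hamid, arXiv:2601.10479.
\bibitem{napp} J. Napp, arXiv:2203.06174.
\bibitem{anand} E. Anand, E. Gorokhovsky, J. Hritz, and J. Sun, arXiv:2608.18536.
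\bibitem{odonnell} R. O'Donnell, \emph{Analysis of Boolean Functions} (Cambridge University Press, 2014), Chap. 9.
\bibitem{mo} A. Montanaro and T. J. Osborne, Quantum boolean functions, Chicago J. Theor. Comput. Sci. \textbf{2010}, Article 1.
\bibitem{nakata} Y. Nakata, P. S. Turner, and M. Murao, arXiv:1111.2747.
\bibitem{bostanci} J. Bostanci, J. Haferkamp, D. Hangleiter, and A. Poremba, arXiv:2410.08073.
\bibitem{shen} K. Shen, S. Pielawa, V. Dunjko, and H. Wang, arXiv:2602.11042.
\bibitem{heyraud} V. Heyraud, Z. Li, K. Donatella, A. Le Boit\'e, and C. Ciuti, arXiv:2302.04649.
\bibitem{letcher} A. Letcher, S. Woerner, and C. Zoufal, Quantum \textbf{8}, 1484 (2024).
\bibitem{gauss} K. Zhang, L. Liu, M.-H. Hsieh, and D. Tao, Adv. Neural Inf. Process. Syst. \textbf{35} (2022).
\bibitem{hirviniemi} O. Hirviniemi, A. Basheer, and T. Cope, arXiv:2602.10049.
\bibitem{mw} D. A. Meyer and N. R. Wallach, J. Math. Phys. \textbf{43}, 4273 (2002); G. K. Brennen, Quantum Inf. Comput. \textbf{3}, 619 (2003).
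\bibitem{scott} A. J. Scott, Phys. Rev. A \textbf{69}, 052330 (2004).
\bibitem{lubkin} E. Lubkin, J. Math. Phys. \textbf{19}, 1028 (1978).
\bibitem{simul} M. Cerezo \emph{et al.}, arXiv:2312.09121.
\bibitem{cohen} G. Cohen and A. Lempel, Discrete Math. \textbf{56}, 35 (1985).
\end{thebibliography}

\end{document}
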